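\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Von Neumann's inequality for regular contractions]
{Von Neumann's inequality and maximal inequalities for regular contractions on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
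Let $T\colon L^p\to L^p$ be a contractively regular operator, with $1<p<\infty$ and $p\neq 2$. We prove that $T$ satisfies von Neumann's inequality up to a constant if and only if it satisfies the maximal inequality
$$
\Bignorm{\sup_{n\geq 0}|T^nf|}_p\lesssim\norm{f}_p,
$$
if and only if its powers are $R$-bounded. The only obstruction is that powers of $T$ may contain almost isometric copies of arbitrarily long shifts. No assumption is made on the spectrum or on the resolvent. It follows that a positive contraction is polynomially bounded exactly when it has a bounded polygonal functional calculus, which gives the converse of a theorem of Bouabdillah and Le Merdy. It also follows that Schr\"odinger operators with locally bounded complex potentials of nonnegative real part satisfy von Neumann's inequality for the right half-plane on $L^p$, with a constant depending only on $p$.
\end{abstract}

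\maketitle

\section{Introduction}

A bounded operator $T$ on a Banach space is polynomially bounded if there is a constant $C\geq1$ such that
\begin{equation}\label{VN}
\norm{\phi(T)}\leq C\sup\bigl\{|\phi(z)|\,:\,z\in\D\bigr\}
\end{equation}
for all polynomials $\phi$, where $\D$ is the open unit disc. By von Neumann's inequality, Hilbert space contractions have this property with $C=1$. On $L^p$-spaces, with $1<p<\infty$ and $p\neq2$, it fails for the shift $\tau$ on $\ell^p(\Z)$. The classical substitute concerns contractively regular operators, that is, operators dominated by a positive contraction. This class contains the positive contractions and the operators which contract all the $L^r$-norms, $1\leq r\leq\infty$. Peller \cite{Pel} and Coifman, Rochberg and Weiss \cite{CRW} showed that its members satisfy
\begin{equation}\label{Mats}
\norm{\phi(T)}\leq\norm{\phi(\tau)\colon\ell^p(\Z)\to\ell^p(\Z)}.
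\end{equation}
The right-hand side is a Fourier multiplier norm, which may be much larger than the supremum in (\ref{VN}). One is thus led to ask which contractively regular operators satisfy (\ref{VN}) itself.

A sufficient condition is provided by resolvent estimates. Given a finite subset $E$ of the unit circle $\T$, an operator $T$ is called Ritt$_E$ if $\sigma(T)\subset\overline{\D}$ and
$$
\norm{(z-T)^{-1}}\lesssim\prod_{\xi\in E}|z-\xi|^{-1},\qquad 1<|z|<2.
$$
Ritt operators correspond to $E=\{1\}$. One says that $T$ has a bounded polygonal functional calculus if $\D$ can be replaced in (\ref{VN}) by an open convex polygon $\Delta\subset\D$ with $\sigma(T)\subset\overline{\Delta}$. The following result is due to Bouabdillah and Le Merdy \cite[Theorem 4.7]{BLM}. The Ritt case goes back to Le Merdy and Xu \cite{LMX} and relies on work of Weis \cite{W}.

\begin{theorem}\label{ThBLM}
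Let $1<p<\infty$. A contractively regular operator on $L^p$ which is Ritt$_E$ for some finite set $E\subset\T$ has a bounded polygonal functional calculus.
\end{theorem}

A second problem, recalled in the introductions of \cite{LMX} and \cite{PR}, is to determine the operators which satisfy the maximal inequality
\begin{equation}\label{Max}
\Bignorm{\sup_{n\geq0}|T^nf|}_p\leq M\norm{f}_p,\qquad f\in L^p.
\end{equation}
Stein \cite{St1} proved (\ref{Max}) for symmetric Markov operators. It was extended to contractively regular Ritt operators in \cite{LMX}, and recently to contractively regular Ritt$_E$ operators by Palai and Ray \cite{PR}.

The purpose of this paper is to solve both problems for contractively regular operators, and to show that they have the same solution when $p\neq2$. Resolvents play no role in that solution. Indeed, the spectrum of the operators involved may be the whole closed disc.

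The first main result (Theorem \ref{ThA}) is a form of von Neumann's inequality which holds for \emph{every} contractively regular operator on $L^p$, $1<p\leq2$:
\begin{equation}\label{Intro1}
\norm{\phi(T)f}_p\leq\frac{35}{p-1}\,\sup_{z\in\D}|\phi(z)|\;\norm{f}_p^{\frac p2}\,\Bignorm{\sup_{n\geq0}|T^nf|}_p^{1-\frac p2}.
\end{equation}
The exponent $1-\frac p2$ is optimal. In \cite{LMX}, the maximal inequality is derived from the functional calculus. Estimate (\ref{Intro1}) goes in the opposite direction.

The second main result (Theorem \ref{ThB}) characterises (\ref{Max}) for all $1<p<\infty$. For any contraction $T$ and any integers $K,m\geq1$, we trivially have
$$
\Bignorm{\max_{0\leq k<K}|T^{km}f|}_p\leq K^{\frac1p}\norm{f}_p,
$$
and the constant $K^{\frac1p}$ is attained by the shift. We prove that a contractively regular operator satisfies (\ref{Max}) as soon as this constant can be improved, uniformly in $m$, for a single value of $K$. In particular, (\ref{Max}) holds for $T$ if and only if it holds for $T^*$.

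Together, these results show that for a contractively regular operator and $p\neq2$, \emph{properties (\ref{VN}) and (\ref{Max}) are equivalent to each other, and to the $R$-boundedness of $\{T^n:n\geq0\}$} (Theorem \ref{ThC}). If they fail, then the powers of $T$ are extremal in (\ref{Mats}) for every polynomial (Remark \ref{Dicho}).

We mention two consequences. First, a polynomially bounded positive contraction on $L^p$, $p\neq2$, is necessarily Ritt$_E$ for some finite $E$ (Theorem \ref{ThPos}). For positive contractions, the hypothesis of Theorem \ref{ThBLM} is therefore necessary, even for the weaker conclusion (\ref{VN}). Second, any semigroup dominated by a symmetric sub-Markovian semigroup has a bounded functional calculus on the right half-plane (Corollary \ref{CorDom}). Such a semigroup need not be analytic, and transference only provides a calculus on sectors of half-angle strictly larger than $\frac\pi2$, see \cite{HP}.

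Estimate (\ref{Intro1}) is proved in Section 2 and the maximal inequality is studied in Section 3. The proofs in these two sections are independent of each other, and the only deep result they use is Akcoglu's ergodic theorem. Section 4 contains the characterisation of polynomial boundedness and its applications. The main theorems do not cover non-regular contractions.

\section{A von Neumann inequality with a maximal function}

\subsection{Definitions and basic facts}
Throughout, $(\Omega,\mu)$ is a measure space, $1<p<\infty$ and $p'=p/(p-1)$. Scalars are complex and adjoints refer to the bilinear duality between $L^p(\Omega)$ and $L^{p'}(\Omega)$. A positive operator $S$ \emph{dominates} $T$ if
\begin{equation}\label{Dom}
|Tf|\leq S|f|,\qquad f\in L^p(\Omega),
\end{equation}
and $T$ is \emph{contractively regular} if it is dominated by a positive contraction. This agrees with the definition used in \cite{BLM}, see \cite[Section 2]{LMX}. If $S$ dominates $T$, then $S^n$ dominates $T^n$ and $S^*$ dominates $T^*$.

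For $f\in L^p(\Omega;\C^d)$, we write $|f|$ for the pointwise Euclidean norm, and we let operators act on each coordinate. Then (\ref{Dom}) remains true, as one sees by applying it to $\langle f,e\rangle$ for a dense sequence of unit vectors $e\in\C^d$. If $\phi(z)=\sum_kc_kz^k$ is a polynomial with coefficients in the matrix algebra $M_d$, we set
$$
\phi(T)f=\sum_kc_kT^kf\qquad\hbox{and}\qquad\norm{\phi}_\infty=\sup_{z\in\D}\norm{\phi(z)}_{M_d}.
$$

\subsection{Auxiliary tools}
In the rest of this section we assume that $1<p\leq2$. We use the conventions $0\cdot\infty=0$, $0^0=1$, and $0^{p-2}=\infty$ if $p<2$.

The first lemma is a variant of the initial step in Akcoglu's dilation theorem \cite{A}, see also \cite{CRW,Pel}.

\begin{lemma}\label{Model}
Let $\Omega$ be a finite set with counting measure and let $T=(t_{xy})$ be a matrix such that $(|t_{xy}|)$ has norm $<1$ on $L^p(\Omega)$. Then there exist a positive contraction $S$ dominating $T$, a measure space $(\Sigma,\nu)$ with finitely many points, a conditional expectation $\E$ on $L^p(\Sigma)$, a function $\omega\colon\Sigma\to\T$ and two isometries $V,J\colon L^p(\Omega)\to L^p(\Sigma)$ such that
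$$
\E(Vf)=JSf\qquad\hbox{and}\qquad\E(\omega Vf)=JTf,\qquad f\in L^p(\Omega).
$$
Moreover, each of $V$ and $J$ has the form $f\mapsto a\cdot(f\circ\pi)$, with $a>0$ and $\pi\colon\Sigma\to\Omega$.
\end{lemma}

\begin{proof}
Choose $c>0$ such that the matrix $S$ with entries $s_{xy}=|t_{xy}|+c$ has norm $1$. Take $h\geq0$ with $\norm{h}_p=\norm{Sh}_p=1$, and set $k=Sh>0$. The vector $S^*(k^{p-1})$ has norm at most $1$ in $L^{p'}(\Omega)$ and takes the value $1$ on $h$. By the equality case in H\"older's inequality,
$$
S^*(k^{p-1})=h^{p-1}.
$$
In particular $h>0$. On $\Sigma=\Omega\times\Omega\times\{+,-\}$, define
$$
\nu(x,y,\pm)=\tfrac12\,k(x)^{p-1}s_{xy}h(y),\qquad
Vf(x,y,\pm)=\frac{f(y)}{h(y)},\qquad Jf(x,y,\pm)=\frac{f(x)}{k(x)}.
$$
The marginals of $\nu$ in $x$ and $y$ are $k^p$ and $h^p$, so $J$ and $V$ are isometries. Since $|t_{xy}|\leq s_{xy}$, there are unimodular numbers $\omega(x,y,\pm)$ whose mean is $t_{xy}/s_{xy}$. If $\E$ is the conditional expectation given $x$, then
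$$
\E(\omega Vf)(x)=k(x)^{-p}\sum_yk(x)^{p-1}t_{xy}f(y)=\frac{Tf(x)}{k(x)}.
$$
The computation of $\E(Vf)$ is the same.
\end{proof}

The special form of $V$ and $J$ gives $|Vf|=V|f|$ and $|Jf|=J|f|$ for vector-valued $f$. Thus $V$ and $J$ are isometric on vector-valued functions as well.

The next estimate is a familiar one in the study of Hardy--Stein identities, see e.g. \cite{BBL}. We include a proof to keep track of the constants.

\begin{lemma}\label{Breg}
Let $(\Sigma,\nu)$ and $\E$ be as above, let $F$ be a function on $\Sigma$ with values in a Euclidean space, and set
$$
Q(F)=\int_\Sigma|F-\E F|^2\max\bigl(|F|,|\E F|\bigr)^{p-2}\,d\nu.
$$
Then
$$
\frac{p-1}{2}\,Q(F)\leq\norm{F}_p^p-\norm{\E F}_p^p\leq8\,Q(F).
$$
\end{lemma}

\begin{proof}
Let $B(\xi,\eta)=|\xi|^p-|\eta|^p-p|\eta|^{p-2}\re\langle\xi-\eta,\eta\rangle$. The last term of $B(F,\E F)$ has integral $0$, hence $\int B(F,\E F)\,d\nu=\norm{F}_p^p-\norm{\E F}_p^p$. It suffices to show that if $R=\max(|\xi|,|\eta|)>0$, then
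$$
\tfrac{p-1}{2}\,|\xi-\eta|^2R^{p-2}\leq B(\xi,\eta)\leq8\,|\xi-\eta|^2R^{p-2}.
$$
The Hessian of $|\cdot|^p$ at $\zeta\neq0$ lies between $p(p-1)|\zeta|^{p-2}$ and $p|\zeta|^{p-2}$. Since $|\zeta|\leq R$ on the segment $[\eta,\xi]$, Taylor's formula yields the lower bound. If $|\xi-\eta|\leq R/2$, then $|\zeta|\geq R/2$ on this segment, and Taylor's formula also yields the upper bound. Otherwise, we bound the gradient by $pR^{p-1}$ and obtain $B(\xi,\eta)\leq2pR^{p-1}|\xi-\eta|\leq8|\xi-\eta|^2R^{p-2}$.
\end{proof}

The last lemma is von Neumann's inequality for a backward shift on a weighted $\ell^2$-space.

\begin{lemma}\label{Weight}
Let $\phi(z)=\sum_kc_kz^k$ be an $M_d$-valued polynomial with $\norm{\phi}_\infty\leq1$. Let $a_0,\ldots,a_L\in\C^d$, put $a_n=0$ for $n>L$, and set $b_n=\sum_kc_ka_{n+k}$. If $0\leq w_0\leq\cdots\leq w_L\leq\infty$, then
$$
\sum_{n=0}^Lw_n|b_n|^2\leq\sum_{n=0}^Lw_n|a_n|^2.
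$$
\end{lemma}

\begin{proof}
For $n\geq l\geq0$, the vector $b_n$ is the coefficient of $z^{-n}$ in $\phi(z)\sum_{j\geq l}a_jz^{-j}$. By Parseval's identity, $\sum_{n\geq l}|b_n|^2\leq\sum_{n\geq l}|a_n|^2$. If the $w_n$ are finite, we multiply this by $w_l-w_{l-1}$, where $w_{-1}=0$, and sum over $l$. The general case follows by truncating the $w_n$.
\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{ThA}
Let $1<p\leq2$ and let $T$ be a contractively regular operator on $L^p(\Omega)$. For any $d\geq1$, any $M_d$-valued polynomial $\phi$ of degree at most $N$ and any $f\in L^p(\Omega;\C^d)$, we have
$$
\norm{\phi(T)f}_p\leq\frac{35}{p-1}\,\norm{\phi}_\infty\,\norm{f}_p^{\frac p2}\,\Bignorm{\max_{0\leq n\leq2N}|T^nf|}_p^{1-\frac p2}.
$$
\end{theorem}

The starting point is Stein's proof of the Littlewood--Paley inequality for $p\leq2$, in which the weight $|T^nf|^{p-2}$ is bounded below by means of the maximal function (see \cite{St2}, and \cite{Du} for discrete time). Here we take the maximum over the times after $n$ only. The resulting weight increases with $n$, so Lemma \ref{Weight} can be applied at each point of $\Sigma$.

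\begin{proof}[Proof of Theorem \ref{ThA}]
Let $(\E_\alpha)$ be the net of conditional expectations onto the spaces spanned by the indicator functions of finitely many disjoint sets of finite positive measure. It converges strongly to the identity, and the operators $\E_\alpha T\E_\alpha$ are contractively regular. Both sides of the inequality pass to the limit when $(T,f)$ is replaced by $(r\E_\alpha T\E_\alpha,\E_\alpha f)$ and $r\uparrow1$. We may therefore assume that $T$ is as in Lemma \ref{Model}, whose notation we use. We also assume that $\norm{\phi}_\infty\leq1$, $N\geq1$ and $f\neq0$.

Set $g=\phi(T)f$, $f_n=T^nf$, $g_n=T^ng$, and
$$
f_n^*=\max_{n\leq k\leq2N}|f_k|,\qquad\sigma=f_0^*,\qquad\sigma_n=S^n\sigma.
$$
For $n\leq k\leq2N$ we have $|f_k|\leq S^n|f_{k-n}|\leq\sigma_n$. Hence $f_n^*\leq\sigma_n$. For $0\leq n<2N$, define two weights on $\Sigma$ by
$$
w_n=\max\bigl(Vf_n^*,Jf_{n+1}^*\bigr)^{p-2}\qquad\hbox{and}\qquad v_n=\max\bigl(V\sigma_n,J\sigma_{n+1}\bigr)^{p-2}.
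$$
Since $p\leq2$, the sequence $(w_n)$ is nondecreasing and $v_n\leq w_n$. Finally, consider the linear map $D=\omega V-JT$.

\smallskip
\emph{Step 1: square functions.} Apply the lower bound of Lemma \ref{Breg} to $F=\omega Vf_n$. We have $\E F=Jf_{n+1}$, hence
$$
\frac{p-1}{2}\int_\Sigma|Df_n|^2w_n\,d\nu\leq\norm{f_n}_p^p-\norm{f_{n+1}}_p^p,\qquad0\leq n<2N.
$$
For $n<N$, we have $Dg_n=\sum_{k=0}^Nc_kDf_{n+k}$, where the $c_k$ are the coefficients of $\phi$. At each point of $\Sigma$, apply Lemma \ref{Weight} with $L=2N-1$ and $a_n=Df_n$. After integration, this gives
\begin{equation}\label{Sq1}
\sum_{n<N}\int_\Sigma|Dg_n|^2w_n\,d\nu\leq\sum_{n<2N}\int_\Sigma|Df_n|^2w_n\,d\nu\leq\frac{2}{p-1}\norm{f}_p^p.
\end{equation}
Likewise, Lemma \ref{Breg} applied to $F=V\sigma_n$ gives
\begin{equation}\label{Sq2}
\sum_{n<N}\int_\Sigma|V\sigma_n-J\sigma_{n+1}|^2v_n\,d\nu\leq\frac{2}{p-1}\norm{\sigma}_p^p.
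\end{equation}

\smallskip
\emph{Step 2: the term $g_N$.} By Lemma \ref{Weight} with $L=2N$ and constant weights,
$$
\frac1{N+1}\sum_{n=0}^N|g_n|^2\leq\frac1{N+1}\sum_{n=0}^{2N}|f_n|^2\leq\sigma^{2-p}H,
\qquad\hbox{where}\quad H=\frac1{N+1}\sum_{n=0}^{2N}|f_n|^p.
$$
Note that $\int H\,d\mu\leq2\norm{f}_p^p$. The norms $\norm{g_n}_p$ are nonincreasing, so Jensen's and H\"older's inequalities yield
$$
\norm{g_N}_p^p\leq\frac1{N+1}\sum_{n=0}^N\norm{g_n}_p^p\leq\int_\Omega(\sigma^{2-p}H)^{\frac p2}\,d\mu\leq\norm{\sigma}_p^{p(1-\frac p2)}\bigl(2\norm{f}_p^p\bigr)^{\frac p2}.
$$
Define $t>0$ by $t^2\norm{f}_p^p=\norm{\sigma}_p^p$. The last estimate implies
\begin{equation}\label{Term}
t^p\norm{g_N}_p^p\leq2\norm{\sigma}_p^p.
\end{equation}

\smallskip
\emph{Step 3: recovering the norm of $g$.} Consider the $\C^d\oplus\R$-valued functions
$$
G_n=(tg_n,\sigma_n)\quad\hbox{on }\Omega,\qquad F_n=(t\omega Vg_n,V\sigma_n)\quad\hbox{on }\Sigma.
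$$
Then $\norm{F_n}_p=\norm{G_n}_p$ and $\E F_n=JG_{n+1}$. Thanks to the second coordinate, we have $\max(|F_n|,|\E F_n|)^{p-2}\leq v_n\leq w_n$. The upper bound of Lemma \ref{Breg} therefore gives
$$
\norm{G_n}_p^p-\norm{G_{n+1}}_p^p\leq8\int_\Sigma\bigl(t^2|Dg_n|^2w_n+|V\sigma_n-J\sigma_{n+1}|^2v_n\bigr)\,d\nu.
$$
Moreover, $\norm{G_N}_p^p\leq t^p\norm{g_N}_p^p+\norm{\sigma_N}_p^p\leq3\norm{\sigma}_p^p$ by (\ref{Term}). Summing over $n<N$ and using (\ref{Sq1}) and (\ref{Sq2}), we obtain
$$
t^p\norm{g}_p^p\leq\norm{G_0}_p^p\leq\Bigl(3+\frac{32}{p-1}\Bigr)\norm{\sigma}_p^p\leq\frac{35}{p-1}\norm{\sigma}_p^p.
$$
Since $t^{-1}\norm{\sigma}_p=\norm{f}_p^{\frac p2}\norm{\sigma}_p^{1-\frac p2}$, the result follows.
\end{proof}

\begin{remark}\label{RS}
When $L$ is a power of $2$, the Rudin--Shapiro polynomial $\phi_L$ has degree $L-1$ and coefficients $\pm1$, and it satisfies $\norm{\phi_L}_\infty\leq\sqrt{2L}$, see \cite{Ru}. For the shift $\tau$ and $f=\delta_0$, we have
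$$
\norm{\phi_L(\tau)f}_p=L^{\frac1p}\qquad\hbox{and}\qquad\Bignorm{\max_{0\leq n\leq2L-2}|\tau^nf|}_p=(2L-1)^{\frac1p}.
$$
Hence the pair of exponents $(\frac p2,1-\frac p2)$ in Theorem \ref{ThA} cannot be replaced by $(1-\gamma,\gamma)$ for any $\gamma<1-\frac p2$.
\end{remark}

\section{A characterisation of the maximal inequality}

In this section, $1<p<\infty$ is arbitrary.

\subsection{Shift-free operators}

\begin{definition}\label{DefShift}
A contraction $T$ on $L^p(\Omega)$ \emph{contains shifts} if for any $K\geq1$ and any $\varepsilon>0$, there exist an integer $m\geq1$ and disjointly supported functions $e_0,\ldots,e_K$ of norm $1$ such that
$$
\norm{T^me_k-e_{k+1}}_p\leq\varepsilon,\qquad0\leq k<K.
$$
Otherwise, $T$ is called \emph{shift-free}.
\end{definition}

For such functions we have $\norm{T^{jm}e_k-e_{k+j}}_p\leq j\varepsilon$ whenever $k+j\leq K$. Applying the definition to $(LK,\varepsilon/L)$ and keeping only $e_0,e_L,\ldots,e_{LK}$, we see that $m$ can be chosen larger than any given number.

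\begin{lemma}\label{Gap}
Let $T$ be a contraction on $L^p(\Omega)$.
\begin{itemize}
\item[(a)] $T$ is shift-free if and only if there exist an integer $K\geq2$ and $\theta\in(0,1)$ such that
\begin{equation}\label{S}
\Bignorm{\max_{0\leq k<K}|T^{km}f|}_p^p\leq\theta K\norm{f}_p^p,\qquad m\geq1,\ f\in L^p(\Omega).
\end{equation}
\item[(b)] $T$ is shift-free if and only if $T^*$ is shift-free.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $T$ contains shifts, then $f=e_0$ violates (\ref{S}) when $\varepsilon$ is small. Conversely, assume that (\ref{S}) fails for all $K$ and $\theta$. Given $K\geq1$ and $\eta\in(0,1)$, we find $m\geq1$ and $f$ of norm $1$ such that the functions $f_k=T^{km}f$ satisfy $\norm{\max_{0\leq k\leq K}|f_k|}_p^p>K+1-\eta$. Split $\Omega$ into sets $\Omega_0,\ldots,\Omega_K$ such that the maximum equals $|f_k|$ on $\Omega_k$. Since each $f_k$ has norm at most $1$, we get
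$$
\norm{f_k1_{\Omega_k}}_p^p>1-\eta\qquad\hbox{and}\qquad\norm{f_k1_{\Omega\setminus\Omega_k}}_p^p<\eta.
$$
Let $e_k$ be the normalisation of $f_k1_{\Omega_k}$. Then $\norm{e_k-f_k}_p\leq2\eta^{1/p}$, hence $\norm{T^me_k-e_{k+1}}_p\leq4\eta^{1/p}$. Thus $T$ contains shifts.

(b) Let $m$ and $e_k$ be as in Definition \ref{DefShift}. The functions $e_k^*=\overline{e_k}|e_k|^{p-2}$ are disjointly supported and have norm $1$ in $L^{p'}(\Omega)$. Testing against $e_k$ gives $\norm{T^{*m}e_{k+1}^*+e_k^*}_{p'}\geq2-\varepsilon$. By uniform convexity, $\norm{T^{*m}e_{k+1}^*-e_k^*}_{p'}$ tends to $0$ with $\varepsilon$. The sequence $e_K^*,\ldots,e_0^*$ then shows that $T^*$ contains shifts. The converse follows by symmetry.
\end{proof}

\subsection{Comparison with ergodic averages}
We will use the following truncation. If $u,h\in L^p(\Omega)$ and $h\geq0$, we can write
\begin{equation}\label{Trunc}
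u=b+r,\qquad\hbox{with}\quad|b|\leq h\quad\hbox{and}\quad|r|=(|u|-h)_+.
\end{equation}
The next lemma says that for a shift-free operator, the part of an orbit which lies far above its time average dies out. This is the only point in the proof of the maximal inequality where (\ref{S}) is used.

\begin{lemma}\label{Decay}
Assume that $T$ satisfies (\ref{S}) and is dominated by a positive contraction $S$. For any $\varepsilon>0$ there is a constant $\Lambda=\Lambda(\varepsilon)\geq1$, depending only on $\varepsilon,p,K,\theta$, with the following property. If $W\geq1$ is an integer and $u,h\in L^p(\Omega)$ satisfy
\begin{equation}\label{Hyp}
S^kh\geq\frac{\Lambda}{W}\sum_{j=0}^{W-1}|T^ju|,\qquad0\leq k<W,
\end{equation}
then
$$
\bignorm{(|T^Wu|-S^Wh)_+}_p\leq\varepsilon\,\bignorm{(|u|-h)_+}_p.
$$
\end{lemma}

\begin{proof}
Choose an integer $L\geq1$ such that $\bigl(\frac{1+\theta}{2}\bigr)^L\leq\varepsilon^p$, and let $\Lambda=2LK^3/(1-\theta)$. Note that $h\geq0$ by (\ref{Hyp}). Set
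$$
\rho_k=(|T^ku|-S^kh)_+\qquad\hbox{and}\qquad\Psi_k=\norm{\rho_k}_p^p.
$$
For a given $k$, write $T^ku=b+r$ with $|b|\leq S^kh$ and $|r|=\rho_k$. Then $|T^lb|\leq S^{k+l}h$, hence $\rho_{k+l}\leq|T^lr|$ for all $l\geq0$. It follows that $(\Psi_k)$ is nonincreasing. Applying (\ref{S}) to $r$, we also obtain
\begin{equation}\label{D1}
\Bignorm{\max_{0\leq i<K}\rho_{k+im}}_p^p\leq\theta K\Psi_k,\qquad k\geq0,\ m\geq1.
\end{equation}

If $W<LK$, then (\ref{Hyp}) gives $h\geq|u|$, so that $\Psi_W=\Psi_0=0$. Assume now that $W\geq LK$, and let $N$ be the integer part of $W/(LK)$. Then $N\geq W/(2LK)$. Let $\chi_k$ be the indicator function of $\{\rho_k>0\}$. At a point where $\chi_k=1$, with $k<W$, the number $|T^ku|$ exceeds $\Lambda$ times the mean of $|u|,\ldots,|T^{W-1}u|$. Consequently,
\begin{equation}\label{D2}
\sum_{k=0}^{W-1}\chi_k\leq\frac{W}{\Lambda}.
\end{equation}
Next we have the pointwise inequality
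\begin{equation}\label{D3}
\sum_{i=0}^{K-1}\rho_{k+im}^p\leq\max_{0\leq i<K}\rho_{k+im}^p+\sum_{0\leq i<i'<K}\rho_{k+im}^p\,\chi_{k+i'm}.
\end{equation}
Indeed, the last nonzero term on the left is bounded by the maximum, and all the other nonzero terms occur in the double sum.

Fix an integer $a$ with $0\leq a\leq W-KN$. We integrate (\ref{D3}) and sum over $a\leq k<a+N$ and $1\leq m\leq N$. All the indices involved belong to $[a,a+KN)$. For fixed $i<i'$, the map $(k,m)\mapsto(k+im,k+i'm)$ is injective. Hence by (\ref{D2}),
$$
\sum_{k,m}\int_\Omega\rho_{k+im}^p\,\chi_{k+i'm}\,d\mu\leq\frac W\Lambda\sum_{j=a}^{a+KN-1}\Psi_j\leq\frac{W}{\Lambda}\,KN\Psi_a.
$$
Together with (\ref{D1}), this yields
$$
N^2K\Psi_{a+KN}\leq N^2\theta K\Psi_a+\frac{K^2}{2}\,\frac W\Lambda\,KN\Psi_a.
$$
Therefore
$$
\Psi_{a+KN}\leq\Bigl(\theta+\frac{LK^3}{\Lambda}\Bigr)\Psi_a=\frac{1+\theta}{2}\,\Psi_a.
$$
Taking $a=0,KN,\ldots,(L-1)KN$, we get $\Psi_W\leq\Psi_{LKN}\leq\varepsilon^p\Psi_0$.
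\end{proof}

We will apply this with $h$ equal to a multiple of one of the averages
\begin{equation}\label{Av}
a_n=\frac1n\sum_{k=0}^{n-1}S^k|f|,\qquad n\geq1,
\end{equation}
where $f\in L^p(\Omega)$. Akcoglu's theorem \cite{A} asserts that for any positive contraction $S$,
\begin{equation}\label{Akc}
\Bignorm{\sup_{n\geq1}a_n}_p\leq p'\norm{f}_p.
\end{equation}
To pass from one time scale to the next we use uniform convexity, in the spirit of Birkhoff's proof of the mean ergodic theorem \cite{Bi}.

\begin{lemma}\label{Scale}
Let $S$ be a positive contraction and let $a_n$ be given by (\ref{Av}). For any integer $W\geq1$ and any $\eta>0$,
$$
\bignorm{\bigl(S^Wa_{2W}-(1+\eta)a_{4W}\bigr)_+}_p^p\leq\frac{4}{p(p-1)\eta}\bigl(\norm{a_W}_p^p-\norm{a_{4W}}_p^p\bigr).
$$
\end{lemma}

\begin{proof}
The nonnegative functions
$$
b=S^Wa_{2W}=\tfrac12(S^Wa_W+S^{2W}a_W)\qquad\hbox{and}\qquad b'=\tfrac12(a_W+S^{3W}a_W)
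$$
have norm at most $\norm{a_W}_p$, and their mean is $a_{4W}$. Write $b=(1+t)a_{4W}$ and $b'=(1-t)a_{4W}$, where $t$ is a function with values in $[-1,1]$. The even function $\psi(s)=\frac12((1+s)^p+(1-s)^p)$ satisfies $\psi''\geq\frac12p(p-1)$ on $(-1,1)$. Hence
$$
(t-\eta)_+^p\leq\frac{t^2}{\eta}\leq\frac{4}{p(p-1)\eta}\bigl(\psi(t)-1\bigr).
$$
We conclude by multiplying by $a_{4W}^p$ and integrating.
\end{proof}

\subsection{From the absence of shifts to the maximal inequality}

\begin{theorem}\label{ThB}
Let $1<p<\infty$ and let $T$ be a contractively regular operator on $L^p(\Omega)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $T$ is shift-free.
\item[(ii)] $T$ satisfies the maximal inequality (\ref{Max}) on $L^p(\Omega)$.
\item[(iii)] $T^*$ satisfies the maximal inequality (\ref{Max}) on $L^{p'}(\Omega)$.
\end{itemize}
If (\ref{S}) holds, then the constant in (ii) depends only on $p$, $K$ and $\theta$.
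\end{theorem}

\begin{proof}
Clearly (\ref{Max}) implies (\ref{S}) for any $K>M^p$. By Lemma \ref{Gap}, it remains to show that (\ref{S}) implies (\ref{Max}). Let $S$ be a positive contraction dominating $T$, let $f\in L^p(\Omega)$ and define $a_n$ by (\ref{Av}). For any integer $l\geq0$ and any $\lambda>0$, we put $W=2^l$ and
\begin{align*}
\alpha_l(\lambda)&=\bignorm{(|T^Wf|-\lambda a_{2W})_+}_p,\\
\beta_l(\lambda)&=\bignorm{(|T^{2W}f|-\lambda S^Wa_{2W})_+}_p,\\
d_l&=\bigl(\norm{a_W}_p^p-\norm{a_{4W}}_p^p\bigr)^{\frac1p}.
\end{align*}
By telescoping, $\sum_ld_l^p\leq2\norm{f}_p^p$.

For $0\leq k<W$, the interval $[k,k+2W)$ contains $[W,2W)$, hence
$$
S^ka_{2W}\geq\frac1{2W}\sum_{j=0}^{W-1}|T^{j}T^Wf|.
$$
Thus Lemma \ref{Decay}, applied with $u=T^Wf$ and $h=\lambda a_{2W}$, shows that
\begin{equation}\label{B1}
\beta_l(\lambda)\leq\varepsilon\,\alpha_l(\lambda)\qquad\hbox{whenever }\lambda\geq2\Lambda(\varepsilon).
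\end{equation}

\smallskip
\emph{Step 1: summation over the scales.} For $j\geq0$, let $\lambda_j=2\Lambda(\frac14)(1+2^{-j})$. Then $\lambda_j=(1+\eta_j)\lambda_{j+1}$, with $2^{-j-2}\leq\eta_j\leq1$. We have
$$
|T^{2W}f|-\lambda_ja_{4W}=\bigl(|T^{2W}f|-\lambda_{j+1}S^Wa_{2W}\bigr)+\lambda_{j+1}\bigl(S^Wa_{2W}-(1+\eta_j)a_{4W}\bigr).
$$
Take positive parts and apply (\ref{B1}) and Lemma \ref{Scale}. This gives
$$
\alpha_{l+1}(\lambda_j)\leq\tfrac14\,\alpha_l(\lambda_{j+1})+C_12^jd_l,\qquad j,l\geq0,
$$
for a constant $C_1\geq1$ depending only on $p,K,\theta$. Moreover, $\alpha_0(\lambda_j)=0$ for all $j$, since $|Tf|\leq2a_2$ and $\lambda_j\geq2$. By iteration,
$$
\alpha_l(\lambda_0)\leq C_1\sum_{j=0}^{l-1}2^{-j}d_{l-1-j}.
$$
Young's inequality now yields
$$
\Bigl(\sum_{l\geq0}\alpha_l(\lambda_0)^p\Bigr)^{\frac1p}\leq4C_1\norm{f}_p.
$$
Fix $\lambda=\max\bigl\{\lambda_0,2\Lambda(\frac1{8C_1})\bigr\}$. Since $\alpha_l(\lambda)\leq\alpha_l(\lambda_0)$, a second application of (\ref{B1}) gives
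\begin{equation}\label{B2}
\Bigl(\sum_{l\geq0}\beta_l(\lambda)^p\Bigr)^{\frac1p}\leq\frac12\norm{f}_p.
\end{equation}

\smallskip
\emph{Step 2: absorption.} Let $a^*=\sup_na_n$. For $W=2^l$, use (\ref{Trunc}) to write $T^{2W}f=b_l+r_l$, with $|b_l|\leq\lambda S^Wa_{2W}$ and $\norm{r_l}_p=\beta_l(\lambda)$. If $2W\leq n<4W$, then
$$
|T^nf|\leq\lambda S^{n-W}a_{2W}+|T^{n-2W}r_l|\leq\tfrac52\lambda\,a_{5W}+|T^{n-2W}r_l|.
$$
For $n=0,1$ we have $|T^nf|\leq2a^*$. Hence for any $N\geq1$,
$$
\max_{0\leq n\leq N}|T^nf|\leq\tfrac52\lambda\,a^*+\Bigl(\sum_{l\geq0}\max_{0\leq n\leq N}|T^nr_l|^p\Bigr)^{\frac1p}.
$$
Let $M_N$ be the best constant in (\ref{Max}) when the supremum is restricted to $n\leq N$. It is finite, and by (\ref{Akc}) and (\ref{B2}),
$$
\Bignorm{\max_{0\leq n\leq N}|T^nf|}_p\leq\bigl(\tfrac52\lambda p'+\tfrac12M_N\bigr)\norm{f}_p.
$$
As $\lambda$ depends neither on $f$ nor on $N$, we deduce that $M_N\leq5\lambda p'$ for all $N$. This proves (\ref{Max}).
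\end{proof}

\section{Polynomially bounded regular contractions}

\subsection{The characterisation}
By Khintchine's inequality, a set $\mathcal F$ of operators on $L^p(\Omega)$ is $R$-bounded if and only if there is a constant $C$ such that
\begin{equation}\label{Rb}
\Bignorm{\Bigl(\sum_j|T_jf_j|^2\Bigr)^{\frac12}}_p\leq C\Bignorm{\Bigl(\sum_j|f_j|^2\Bigr)^{\frac12}}_p
\end{equation}
for all finite families $T_j\in\mathcal F$ and $f_j\in L^p(\Omega)$, see \cite[Section 2]{LMX}. In the sequel, $\norm{\phi(\tau)}$ is the operator norm on $\ell^p(\Z)$.

\begin{theorem}\label{ThC}
Let $1<p<\infty$, with $p\neq2$, and let $T$ be a contractively regular operator on $L^p(\Omega)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $T$ is polynomially bounded.
\item[(ii)] There is a constant $C$ such that $\norm{\phi(T)f}_p\leq C\norm{\phi}_\infty\norm{f}_p$ for all $d\geq1$, all $M_d$-valued polynomials $\phi$ and all $f\in L^p(\Omega;\C^d)$.
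\item[(iii)] The set $\{T^n:n\geq0\}$ is $R$-bounded.
\item[(iv)] $T$ satisfies the maximal inequality (\ref{Max}).
\item[(v)] There is a scalar polynomial $\phi$ such that $\limsup_{m\to\infty}\norm{\phi(T^m)}<\norm{\phi(\tau)}$.
\item[(vi)] $T$ is shift-free.
\end{itemize}
\end{theorem}

\begin{proof}
Assertions (iv) and (vi) are equivalent by Theorem \ref{ThB}.

\smallskip
(iv)$\Rightarrow$(ii): We first note that (\ref{Max}) extends to $f\in L^p(\Omega;\C^d)$ with the same constant $M$. Indeed, let $de$ be the unitarily invariant measure on the unit sphere of $\C^d$, normalised so that $\int|\langle\xi,e\rangle|^p\,de=|\xi|^p$ for all $\xi\in\C^d$. Then
$$
\sup_n|T^nf|^p\leq\int\sup_n\bigl|T^n\langle f,e\rangle\bigr|^p\,de,
$$
and it suffices to integrate over $\Omega$. If $p<2$, Theorem \ref{ThA} now gives (ii) with
\begin{equation}\label{Const}
C=\frac{35}{p-1}\,M^{1-\frac p2}.
\end{equation}
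If $p>2$, then $T^*$ satisfies the maximal inequality on $L^{p'}(\Omega)$ by Theorem \ref{ThB}, hence $T^*$ satisfies (ii). The adjoint of $\phi(T)$ is $\phi^t(T^*)$, where $\phi^t$ is the transposed polynomial, and $\norm{\phi^t}_\infty=\norm{\phi}_\infty$. Thus $T$ satisfies (ii).

\smallskip
(ii)$\Rightarrow$(i) and (iii): Take $d=1$ for (i). For (iii), take a diagonal $\phi$ whose entries are powers of $z$.

\smallskip
(i)$\Rightarrow$(v): Let $\phi_L$ be as in Remark \ref{RS}. By (i), we have $\norm{\phi_L(T^m)}\leq C\sqrt{2L}$ for all $m$. Testing $\phi_L(\tau)$ and its adjoint on $\delta_0$, we find $\norm{\phi_L(\tau)}\geq L^{\max(1/p,1/p')}$. Since $p\neq2$, (v) holds for $\phi=\phi_L$ when $L$ is large.

\smallskip
It remains to show that (iii) and (v) both fail if $T$ contains shifts. Let $m$ and $e_0,\ldots,e_K$ be given by Definition \ref{DefShift}, and assume that the powers of $T$ satisfy (\ref{Rb}). Apply this estimate, for $0\leq j<K$, first with $T_j=T^{jm}$ and $f_j=e_0$, and then with $T_j=T^{(K-j)m}$ and $f_j=e_j$. Letting $\varepsilon\to0$, we obtain $K^{\frac1p}\leq CK^{\frac12}$ and $K^{\frac12}\leq CK^{\frac1p}$. These cannot both hold for all $K$, so (iii) fails.

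Next let $\phi$ be a scalar polynomial and let $x\in\ell^p(\Z)$ have finite support in $[0,\infty)$. For $K$ large enough, $f=\sum_kx_ke_k$ has norm $\norm{x}_p$ and
$$
\phi(T^m)f=\sum_k(\phi(\tau)x)_k\,e_k+O(\varepsilon),
$$
where the implicit constant depends only on $\phi$ and $x$. Since $m$ can be taken arbitrarily large, $\norm{\phi(\tau)x}_p\leq\limsup_m\norm{\phi(T^m)}\,\norm{x}_p$. By translation invariance and density, this holds for all $x\in\ell^p(\Z)$, so (v) fails.
\end{proof}

\begin{remark}\label{Dicho}
In view of (\ref{Mats}), we obtain a dichotomy for $p\neq2$. A contractively regular operator $T$ is either polynomially bounded, or satisfies
$$
\limsup_{m\to\infty}\norm{\phi(T^m)}=\norm{\phi(\tau)}\qquad\hbox{for every polynomial }\phi.
$$
Condition (v) may be compared with the Beurling--Kato criteria of Borichev, Gomilko and Tomilov \cite{BGT}. There, a gap below $\norm{\phi}_\infty$ is used to detect the Ritt property. Here, a gap below the larger quantity $\norm{\phi(\tau)}$ detects polynomial boundedness.
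\end{remark}

\begin{corollary}\label{CorPerm}
Let $1<p<\infty$, with $p\neq2$.
\begin{itemize}
\item[(a)] An operator on $L^p(\Omega)$ which is dominated by a polynomially bounded positive contraction is polynomially bounded.
\item[(b)] If two commuting contractively regular operators on $L^p(\Omega)$ are polynomially bounded, then so is their product.
\item[(c)] Let $T$ be a contraction on $L^r(\Omega)$ for all $1\leq r\leq\infty$. If $T$ is polynomially bounded on $L^p(\Omega)$, then it is polynomially bounded on $L^r(\Omega)$ for all $1<r<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from conditions (iv) and (iii) of Theorem \ref{ThC}, respectively. In (c), $T$ is contractively regular on each $L^r(\Omega)$, see \cite[Section 2]{LMX}, and it satisfies (\ref{S}) on $L^p(\Omega)$. The map $f\mapsto(T^{km}f)_{0\leq k<K}$ from $L^r(\Omega)$ into $L^r(\Omega;\ell^\infty_K)$ has norm at most $K^{1/r}$ for $r=1,\infty$, and at most $(\theta K)^{1/p}$ for $r=p$. By interpolation, (\ref{S}) holds on $L^r(\Omega)$ for every $1<r<\infty$, with some $\theta_r<1$. We conclude by Theorem \ref{ThC} if $r\neq2$, and by von Neumann's inequality if $r=2$.
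\end{proof}

\subsection{Positive contractions and polygonal functional calculus}

\begin{theorem}\label{ThPos}
Let $1<p<\infty$, with $p\neq2$, and let $T$ be a positive contraction on $L^p(\Omega)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $T$ is polynomially bounded.
\item[(ii)] $T^q$ is a Ritt operator for some integer $q\geq1$.
\item[(iii)] $T$ is Ritt$_E$ for some finite set $E\subset\T$.
\item[(iv)] $T$ has a bounded polygonal functional calculus.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(ii) requires the next lemma. It is modelled on the Perron--Frobenius argument which shows that the modulus of a peripheral eigenvector is invariant.

\begin{lemma}\label{PF}
Let $T$ be a positive contraction satisfying (\ref{S}). Let $\zeta\in\T$ be such that $1,\zeta,\ldots,\zeta^{K-1}$ are distinct. Then the operators $T^m-\zeta$ are bounded below, uniformly in $m\geq1$.
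\end{lemma}

\begin{proof}
Otherwise, there is a sequence of pairs $(m,f)$ with $\norm{f}_p=1$ and $T^mf=\zeta f+o(1)$. Here and below, $o(1)$ refers to the $L^p$-norm along this sequence. For $0\leq k<K$, we then have $T^{km}f=\zeta^kf+o(1)$. Let $v=T^{km}|f|$ and $w=|T^{km}f|$. Then $0\leq w\leq v$, so that
$$
\norm{v-w}_p^p\leq\norm{v}_p^p-\norm{w}_p^p\leq1-\norm{w}_p^p\longrightarrow0.
$$
Hence $T^{km}|f|=|f|+o(1)$.

Choose $c\in(0,1)$ such that the $K$ arcs $\{z\in\T:\re(\zeta^kz)>c\}$, $0\leq k<K$, are disjoint. For $\alpha\in\T$, set
$$
g_\alpha=\bigl(\re(\alpha f)-c|f|\bigr)_+.
$$
The functions $g_{\alpha\zeta^k}$, $0\leq k<K$, have disjoint supports. By positivity,
$$
T^{km}g_\alpha\geq\bigl(\re(\alpha T^{km}f)-cT^{km}|f|\bigr)_+=g_{\alpha\zeta^k}+o(1),
$$
uniformly in $\alpha$. Applying (\ref{S}) to $g_\alpha$, we obtain
$$
\sum_{k=0}^{K-1}\norm{g_{\alpha\zeta^k}}_p^p\leq\theta K\norm{g_\alpha}_p^p+o(1).
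$$
By Fubini's theorem, $\int_\T\norm{g_\alpha}_p^p\,d\alpha$ equals $\kappa=\int_\T(\re\alpha-c)_+^p\,d\alpha>0$, where $d\alpha$ is Haar measure. Integration over $\alpha$ therefore gives $K\kappa\leq\theta K\kappa+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThPos}]
(i)$\Rightarrow$(ii): By Theorem \ref{ThC}, $T$ satisfies (\ref{S}). Let $q=(K-1)!$ and $U=T^q$. If $\zeta\in\T\setminus\{1\}$, then no $q$-th root of $\zeta$ has order less than $K$. By Lemma \ref{PF}, the operators
$$
U^m-\zeta=\prod_{\omega^q=\zeta}(T^m-\omega)
$$
are bounded below, uniformly in $m$. The best uniform lower bound is a $1$-Lipschitz function of $\zeta$. By compactness, there exists $c>0$ such that
$$
\norm{U^mf-\zeta f}_p\geq c\norm{f}_p,\qquad m\geq1,\ \zeta\in\T,\ \re\zeta\leq0.
$$
We now argue as in Kato's criterion for analyticity, see \cite{BGT} for its discrete form. Let $\norm{f}_p=1$ and let $\xi=e^{is}$, with $0<|s|\leq\pi$. Choose $m\geq1$ such that $\frac\pi2\leq m|s|\leq\pi$. Then $c\leq\norm{U^mf-\xi^mf}_p\leq m\norm{Uf-\xi f}_p$, hence
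$$
\norm{Uf-\xi f}_p\geq\frac c\pi\,|\xi-1|.
$$
This is also true for $\xi=1$. Let $z=r\xi$ with $r>1$, and put $\delta=\norm{zf-Uf}_p$. Since $U$ is a contraction, $r-1\leq\delta$. Thus $\norm{Uf-\xi f}_p\leq2\delta$ and
$$
|z-1|\leq(r-1)+|\xi-1|\leq\Bigl(1+\frac{2\pi}{c}\Bigr)\delta.
$$
This shows that $(z-1)(z-U)^{-1}$ is bounded for $|z|>1$, so $U$ is a Ritt operator.

(ii)$\Rightarrow$(iii): For $|z|>1$ we have
$$
(z-T)^{-1}=(z^q-T^q)^{-1}\sum_{k=0}^{q-1}z^{q-1-k}T^k.
$$
Hence $T$ is Ritt$_E$, where $E$ is the set of $q$-th roots of unity.

The implication (iii)$\Rightarrow$(iv) is Theorem \ref{ThBLM}, and (iv)$\Rightarrow$(i) is clear.
\end{proof}

\subsection{Semigroups and the half-plane calculus}
Let $(T_t)_{t\geq0}$ be a bounded $C_0$-semigroup with generator $-A$. For a finite complex measure $\nu$ on $[0,\infty)$, write
$$
\widehat\nu(z)=\int e^{-zt}\,d\nu(t)\qquad\hbox{and}\qquad\widehat\nu(A)f=\int T_tf\,d\nu(t).
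$$
We say that $A$ has a \emph{bounded half-plane calculus} if there is a constant $C$ such that for all $\nu$,
\begin{equation}\label{HP}
\norm{\widehat\nu(A)}\leq C\sup\bigl\{|\widehat\nu(z)|\,:\,\re z>0\bigr\}.
\end{equation}
This is the continuous time form of (\ref{VN}), as the following standard discretisation shows.

\begin{lemma}\label{Disc}
Estimate (\ref{HP}) holds if and only if all the operators $T_s$, for $s=2^{-j}$ and $j\geq0$, satisfy (\ref{VN}) with the same constant $C$.
\end{lemma}

\begin{proof}
Necessity follows by taking finitely supported measures. For the converse, let $b\in C_c^\infty(0,\infty)$ and set $\phi_s(z)=s\sum_nb(ns)z^n$. Then $\phi_s(T_s)\to\widehat b(A)$ strongly as $s\to0$. For $|y|\leq\pi/s$, Poisson's summation formula gives
$$
\phi_s(e^{-isy})=\sum_{k\in\Z}\widehat b\bigl(i(y+2\pi k/s)\bigr)=\widehat b(iy)+O(s^2),
$$
uniformly in $y$. Hence (\ref{HP}) holds for $d\nu=b\,dt$. By density, it holds for all $b\in L^1(0,\infty)$. For an arbitrary $\nu$, apply it to $b=\nu*\varepsilon^{-1}1_{[0,\varepsilon]}$, which satisfies $|\widehat b|\leq|\widehat\nu|$, and let $\varepsilon\to0$.
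\end{proof}

In the next statement, the supremum over $t$ is taken in the lattice sense.

\begin{theorem}\label{ThSG}
Let $1<p<\infty$, with $p\neq2$, and let $(T_t)_{t\geq0}$ be a $C_0$-semigroup of contractively regular operators on $L^p(\Omega)$, with generator $-A$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $A$ has a bounded half-plane calculus.
\item[(ii)] The set $\{T_t:t\geq0\}$ is $R$-bounded.
\item[(iii)] There is an estimate $\norm{\sup_{t\geq0}|T_tf|}_p\lesssim\norm{f}_p$.
\end{itemize}
If the $T_t$ are positive, these assertions hold if and only if $(T_t)_{t\geq0}$ is a bounded analytic semigroup.
\end{theorem}

\begin{proof}
The operator $\mathbf T=\bigoplus_{j\geq0}T_{2^{-j}}$ is contractively regular on the $L^p$-space $\ell^p(L^p(\Omega))$. By Lemma \ref{Disc}, (i) means that $\mathbf T$ is polynomially bounded. Assertions (ii) and (iii) are estimates for finite sets of times. By strong continuity these times may be taken dyadic, and then they all lie in some $2^{-j}\Z$. Thus (ii) and (iii) mean that $\mathbf T$ satisfies conditions (iii) and (iv) of Theorem \ref{ThC}, respectively. The equivalences follow.

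Assume that the $T_t$ are positive. Recall from \cite[Section 2]{LMX} that a contraction $U$ is Ritt if and only if $\sup_nn\norm{U^n-U^{n-1}}<\infty$, and that $(T_t)_{t\geq0}$ is bounded analytic if and only if $\sup_{t>0}\norm{tAT_t}<\infty$. In the latter case $\mathbf T$ is Ritt, so (i) holds by Theorem \ref{ThPos}. Conversely, (i) implies that $\mathbf T^q$ is Ritt for some $q$. Hence there is a constant $C$ such that
$$
n\norm{T_{ns}-T_{(n-1)s}}\leq C,\qquad n\geq1,\ s=q2^{-j},\ j\geq0.
$$
Letting $j\to\infty$ and $ns\to t>0$, we obtain $\norm{tAT_tf}_p\leq C\norm{f}_p$ for all $f$ in the domain of $A$. As $A$ is closed and densely defined, the semigroup is bounded analytic.
\end{proof}

Without positivity, the situation is quite different. By a symmetric sub-Markovian semigroup on a $\sigma$-finite measure space, we mean a semigroup $(P_t)_{t\geq0}$ of positive contractions on all $L^r(\Omega)$, $1\leq r\leq\infty$, which is self-adjoint and strongly continuous on $L^2(\Omega)$. For $1<r<\infty$, Stein's maximal theorem \cite{St2,Co} gives $\norm{\sup_t|P_tf|}_r\leq M_r\norm{f}_r$, where $M_r$ depends only on $r$.

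\begin{corollary}\label{CorDom}
Let $1<p<\infty$ and let $(T_t)_{t\geq0}$ be a $C_0$-semigroup on $L^p(\Omega)$. Assume that there is a symmetric sub-Markovian semigroup $(P_t)_{t\geq0}$ such that $P_t$ dominates $T_t$ for all $t\geq0$. Then (\ref{HP}) holds with a constant $C_p$ depending only on $p$.
\end{corollary}

\begin{proof}
For any $s>0$, both $T_s$ and $T_s^*$ are dominated by $P_s$. Hence they satisfy (\ref{Max}) with constants $M_p$ and $M_{p'}$. Apply Theorem \ref{ThA} to $T_s$ if $p\leq2$ and to $T_s^*$ if $p>2$, and then use Lemma \ref{Disc}.
\end{proof}

\begin{remark}\label{Schr}
(a) Let $V\colon\R^n\to\C$ be a locally bounded Borel function with $\re V\geq0$, and let $(B_t)_{t\geq0}$ be the Brownian motion generated by $\Delta$. The Feynman--Kac formula
$$
T_tf(x)=\E\Bigl[\exp\Bigl(-\int_0^tV(x+B_s)\,ds\Bigr)f(x+B_t)\Bigr]
$$
defines a $C_0$-semigroup on $L^p(\R^n)$, whose negative generator $A$ coincides with $-\Delta+V$ on $C_c^\infty(\R^n)$. It is dominated by the heat semigroup. Thus $A$ satisfies (\ref{HP}) with a constant independent of $V$ and of the dimension $n$.

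\smallskip
(b) In this example the half-plane cannot be made smaller. Take $n=1$, and let $(q_j)_{j\geq1}$ be a sequence which takes each rational value infinitely often. Let $V=iq_j$ on $[4^j,2\cdot4^j]$ and $V=0$ elsewhere. Testing $A$ on the functions $e^{i\xi x}\chi(4^{-j}x)$, with $0\neq\chi\in C_c^\infty(1,2)$, we see that $\xi^2+iq\in\sigma(A)$ for all real $\xi$ and all rational $q$. Hence $\sigma(A)$ is the closed right half-plane. In particular, $T_1$ is a polynomially bounded contractively regular operator with $\sigma(T_1)=\overline{\D}$.

\smallskip
(c) Let $A$ be the negative generator of a semigroup as in Corollary \ref{CorDom}, and let $r$ be a rational function bounded by $1$ on the right half-plane. Then $r$ is the Laplace transform of a finite measure, hence
$$
\norm{r(s_1A)\cdots r(s_NA)}\leq C_p,\qquad N\geq1,\ s_1,\ldots,s_N>0.
$$
So every A-stable rational scheme for $A$, such as the Crank--Nicolson scheme, is stable on $L^p$ for arbitrary time steps. For general bounded semigroups on Banach spaces, the optimal bound with equal steps is of order $\sqrt N$, by Brenner and Thom\'ee \cite{BT}.
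\end{remark}

\end{document}
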